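\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{condition}{Condition (C)}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sK}{\mathsf K}
\newcommand{\sJ}{\mathsf J}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fi}{\mathcal F^{-1}}
\newcommand{\eps}{\varepsilon}

\title{Corrections to Gaussian decay in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical two-point functions of nearest-neighbor self-avoiding walk ($d\ge5$), percolation ($d\ge11$), and lattice trees and animals ($d\ge27$) on $\Zd$ are known to equal $\mathit{const.}|x|^{2-d}$ up to an error $O(|x|^{-d+\eps})$. We replace this by an asymptotic expansion whose relative error is, up to a logarithm, $|x|^{-2(d-4)}$, $|x|^{-(d-6)}$ and $|x|^{-(d-10)}$ respectively. All its correction terms have mean zero on spheres. For self-avoiding walk in every $d\ge5$ we show that the exponent is optimal, by finding the first isotropic correction. It equals $B|x|^{-(3d-10)}$, where $B$ is strictly positive and is expressed through a nonintersection probability of four infinite self-avoiding walks. In particular, the error in the Gaussian approximation is $O(|x|^{-d})$ for all four models, and this order is attained by five-dimensional self-avoiding walk. The proofs rest on a Gaussian lemma with a sharp remainder, and on an asymptotic formula for the lace expansion coefficient of self-avoiding walk. For lattice trees and animals we also show that convergence of the lace expansion implies the $x$-space asymptotics as soon as $d\ge16$.
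\end{abstract}

\noindent\emph{AMS subject classifications.} 82B27, 82B41, 82B43, 60K35.\\
\emph{Key words.} Two-point function, corrections to scaling, self-avoiding walk, percolation, lattice trees and animals, lace expansion.

\section{Introduction}

\subsection{The models and results}

Hara \cite{Hara08} proved that, in high dimensions, the critical two-point functions of nearest-neighbor self-avoiding walk, bond percolation, lattice trees and lattice animals on $\Zd$ satisfy
\begin{equation}\label{e:known}
G(x)=\frac{a_dA}{|x|^{d-2}}+O\Bigl(\frac1{|x|^{d-2+s}}\Bigr),
\qquad a_d=\frac{d\,\Gamma(d/2-1)}{2\pi^{d/2}},
\end{equation}
with $s=2/d$ and a model-dependent $A>0$. Liu and Slade \cite{LS24} later obtained every $s<2$. In this paper we determine the terms which follow the leading one.

We begin with the definitions. Let $\mathcal W(x,y)$ be the set of nearest-neighbor walks $\omega=(\omega(0),\dots,\omega(n))$ from $x$ to $y$, of arbitrary length $|\omega|=n\ge0$. Those which visit no site twice are the \emph{self-avoiding walks} (SAW), and form the set $\mathcal S(x,y)$. A \emph{lattice animal} is a finite connected subgraph of $\Zd$, and a \emph{lattice tree} is an animal without cycles; LTLA refers to both. The two-point functions are
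\[
G_p(x)=\sum_{\omega\in\mathcal S(0,x)}p^{|\omega|}\quad\text{(SAW)},\qquad
G_p(x)=\sum_{T\ni0,x}p^{|T|}\quad\text{(LTLA)},
\]
where $T$ runs over trees or animals and $|T|$ counts bonds. For \emph{percolation}, bonds are occupied independently with probability $p$, and $G_p(x)$ is the probability that an occupied path joins $0$ to $x$. In each model $p_c=\sup\{p:\sum_xG_p(x)<\infty\}$. We always take $p=p_c$ and write $G=G_{p_c}$.

For $j\ge1$, let $\mathcal Y_j$ be the space of $\Zd$-symmetric functions on the unit sphere of $\Rd$ which are sums of spherical harmonics with degrees in $[2j,4j]$. These functions have mean zero. The space $\mathcal Y_1$ is spanned by $(d+2)\sum_i\theta_i^4-3$. Let $L_s(x)=\log(2+|x|)$ if $s$ is an even integer, and $L_s(x)=1$ otherwise.

Our first result covers all four models.

\begin{theorem}\label{thm-all}
Let
\begin{equation}\label{e:rho}
\rho=\begin{cases}
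2(d-4)&(\text{SAW in }d\ge5),\\
d-6&(\text{percolation in }d\ge11),\\
d-10&(\text{LTLA in }d\ge27).
\end{cases}
\end{equation}
There are model-dependent $Y_j\in\mathcal Y_j$ such that, as $|x|\to\infty$,
\begin{equation}\label{e:expansion}
G(x)=\frac{a_dA}{|x|^{d-2}}+\sum_{1\le j<\rho/2}\frac{Y_j(x/|x|)}{|x|^{d-2+2j}}
+O\Bigl(\frac{L_\rho(x)}{|x|^{d-2+\rho}}\Bigr).
\end{equation}
\end{theorem}

The Green function of simple random walk has an expansion of this type to every order. Our main result says that self-avoiding walk does not, and identifies the first term which tells the two apart.

To state it, pick $\omega\in\mathcal S(0,x)$ with probability $p^{|\omega|}/G(x)$. As $|x|\to\infty$, the law of its initial segments converges to that of an \emph{infinite self-avoiding walk} $X$ (Lemma \ref{lem-mix}). Call two walks from the same site \emph{disjoint} if they have no other site in common. For independent copies $X_0,\dots,X_3$ of $X$, put
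\begin{equation}\label{e:V}
V=\PP\bigl(X_1,X_2,X_3\text{ are pairwise disjoint, and }X_0,X_1\text{ are disjoint}\bigr).
\end{equation}

\begin{theorem}\label{thm-saw}
For nearest-neighbor self-avoiding walk in $d\ge5$, there are $Y_j\in\mathcal Y_j$ and $\eps>0$ such that, as $|x|\to\infty$,
\begin{equation}\label{e:saw}
G(x)=\frac{a_dA}{|x|^{d-2}}+\sum_{j=1}^{d-4}\frac{Y_j(x/|x|)}{|x|^{d-2+2j}}
+\frac{B}{|x|^{3d-10}}+O\Bigl(\frac1{|x|^{3d-10+\eps}}\Bigr),
\end{equation}
where
\begin{equation}\label{e:B}
B=\frac{d^2a_d^3A^5V^2}{(d-3)(d-4)(3d-8)(3d-10)}>0 .
\end{equation}
\end{theorem}

The last result concerns the restriction $d\ge27$.

\begin{theorem}\label{thm-ltla}
Consider lattice trees or animals in $d\ge16$. If the lace expansion converges in the sense of Condition \textup{(C)} of Section \ref{ss-ltla}, then \eqref{e:expansion} holds with $\rho=d-10$.
\end{theorem}

\begin{remark}
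(i) Theorems \ref{thm-all} and \ref{thm-saw} give \eqref{e:known} with $s=2$ in every case of \eqref{e:rho}. This bound was announced in \cite[Remarks 1.2(i) and 1.5(iv)]{Hara08}, and according to \cite{LS24} its proof is unpublished. The announcement rests on a Gaussian lemma which, for $s=2$, assumes that the kernel $J$ has a finite absolute fourth moment. Proposition \ref{prop-Pi} shows that this moment is infinite for SAW in $d=5$, so that case needs a different argument.

(ii) For SAW in $d=5$, Theorem \ref{thm-saw} reads
\[
G(x)=\frac{a_5A}{|x|^3}+\frac1{|x|^5}\Bigl[\frac5{14}a_5^3A^5V^2
+b\Bigl(7\,\frac{\sum_ix_i^4}{|x|^4}-3\Bigr)\Bigr]+O(|x|^{-5-\eps})
\]
with a constant $b$. The bracket has positive spherical mean, so $s=2$ cannot be improved. In the same way, $B>0$ shows that \eqref{e:expansion} fails for SAW with any $\rho>2(d-4)$, in every $d\ge5$.

(iii) For percolation in $d=11$ we obtain terms of order $|x|^{-9}$, $|x|^{-11}$ and $|x|^{-13}$, with error $O(|x|^{-14})$. The error in \cite{LS24} is $O(|x|^{-11+\eps})$.

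(iv) We do not prove that $\rho$ is optimal for percolation or LTLA; we expect the optimal values to be $d-6$ and $d-8$. The exponent $\eps=1/(160d)$ obtained in \eqref{e:saw} has not been optimized.

(v) Fitzner and van der Hofstad state that they can prove convergence of the classical lace expansion for trees in $d\ge16$ and for animals in $d\ge17$, and they leave open whether this suffices for the $x$-space asymptotics below $d=27$ \cite[discussion after Theorem 1.5]{FH21}. Theorem \ref{thm-ltla} shows that convergence does suffice, in the form in which it is used for $d\ge27$. We have not repeated their computer-assisted verification, and so we keep (C) as a hypothesis. Theorems \ref{thm-all} and \ref{thm-saw} do not depend on Theorem \ref{thm-ltla}.
\end{remark}

The leading term in \eqref{e:known} was first obtained for spread-out models by Hara, van der Hofstad and Slade \cite{HHS03}. The ranges $d\ge11$ and $d\ge27$ for nearest-neighbor models come from combining \cite{Hara08} with the work of Fitzner and van der Hofstad \cite{FH17,FH21}. Other approaches to Gaussian decay are developed in \cite{BHK18,Slad22,DL25,DMPS26,Blan26}. To our knowledge, \cite{LS24} has the best previous error bound, and no term beyond the first had been identified for these models. Expansions of Green functions are classical for random walks \cite{Uchi98}, and are also known in homogenization \cite{KL21}.

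Several of our tools are borrowed. Comparison with a kernel having the same low moments is the method of \cite{HHS03,Slad22,LS24}, where moments up to order two are matched. We match all the available moments, and also the tail. A convolution algebra of polynomially decaying functions was used for the lace expansion in \cite{BHK18}; a lemma of Wiener type lets us work in such an algebra without a small parameter. The infinite self-avoiding walk was constructed by Lawler \cite{Lawl89} in high dimensions and by Hara and Slade \cite{HS92a} for $d\ge5$, as a limit in the number of steps. Lemma \ref{lem-mix} is an $x$-space version of the lace expansion argument for this, see \cite{MS93}. The closest precedent for Proposition \ref{prop-Pi} is the asymptotic formula for networks of mutually avoiding spread-out walks in \cite{HJSS04}.

\begin{notation}
We write $\nn x=\max\{|x|,1\}$, where $|x|$ is the Euclidean norm. The Kronecker delta at $0$ is $\delta$, indicators are written $I[\cdot]$, and $*$ is convolution on $\Zd$. A function is \emph{$\Zd$-symmetric} if permutations and sign changes of the coordinates leave it unchanged. We put
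\[
\hat f(k)=\sum_xf(x)e^{-ik\cdot x},\qquad
\sigma^\vee(x)=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}e^{ik\cdot x}\sigma(k).
\]
The inverse transform on $\Rd$, with the same normalization and in the sense of distributions, is $\Fi$. The letter $c$ stands for positive constants which may differ between occurrences. They may depend on $d$ and on the model, but not on $x$ or on the cutoffs $r,m,l$ introduced below.
\end{notation}

\subsection{Framework of the proof}

Here we list the results taken from the literature, and deduce the theorems from a Gaussian lemma and from one proposition on self-avoiding walk.

\subsubsection{The lace expansion}

Let $D(x)=I[|x|=1]/(2d)$. The lace expansion produces a $\Zd$-symmetric function $\Pi$, in terms of which we set
\[
\begin{array}{lll}
g=\delta,&J=2dpD+\Pi&\text{(SAW)},\\
g=G(0)\delta+\Pi,\quad&J=2dpD*g\quad&\text{(percolation and LTLA)}.
\end{array}
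\]

\begin{prop}[\cite{Hara08,FH17,FH21}]\label{prop-lace}
In each case of \eqref{e:rho},
\begin{equation}\label{e:lace}
G=\Bigl(\frac{\hat g}{1-\hat J}\Bigr)^{\!\vee},\qquad \hat J(0)=1,\qquad
1-\hat J(k)\ge c|k|^2\quad(k\in[-\pi,\pi]^d),
\end{equation}
and $|\Pi(x)|\le c\nn x^{-(d+2+\rho)}$.
\end{prop}

This is \cite[Proposition 1.3 and Section 1.2.3]{Hara08}, in the dimensions covered by \cite{FH17,FH21}; a summary is in \cite[Section 1.3]{LS24}. For SAW in $d\ge5$ we also use two results of Hara and Slade \cite{HS92a,HS92b}. If $b_n$ is $p^n$ times the number of $n$-step self-avoiding walks from $0$, then
\begin{equation}\label{e:HS}
\sum_{x\ne0}G(x)^2\le0.493,\qquad \sup_nb_n<\infty .
\end{equation}

\subsubsection{Gaussian lemma}

\begin{theorem}\label{thm-gau}
Let $d\ge5$ and $\rho>0$. Let $J$ and $g$ be real $\Zd$-symmetric functions with
\begin{equation}\label{e:hyp}
\hat J(0)=1,\quad 1-\hat J(k)\ge c|k|^2\ \ (k\in[-\pi,\pi]^d),\quad
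|J(x)|\le\frac c{\nn x^{d+2+\rho}},\quad |g(x)|\le\frac c{\nn x^{d+\rho}} .
\end{equation}
Put $H=(\hat g/(1-\hat J))^\vee$, $K_1=\sum_x|x|^2J(x)$ and $A=\hat g(0)/K_1$.

\textup{(i)} The expansion \eqref{e:expansion} holds for $H$, with $Y_j\in\mathcal Y_j$. The factor $L_\rho$ can be omitted if $|x|^{2+\rho}J(x)$ and $|x|^\rho g(x)$ are absolutely summable. If $\rho>2$, then
\begin{equation}\label{e:Y1}
Y_1(\theta)=\frac{a_dA\,d^2(d-2)K_4}{24K_1}\Bigl[(d+2)\sum_i\theta_i^4-3\Bigr],
\qquad K_4=\sum_y(y_1^4-3y_1^2y_2^2)J(y).
\end{equation}

\textup{(ii)} Suppose also that $g=\delta$ and
\begin{equation}\label{e:tail}
J(x)=\kappa|x|^{-(d+2+\rho)}+O(|x|^{-(d+2+\rho+\eps)}),
\end{equation}
where $0<\eps<\min\{\rho,1\}$ and $(\rho,\rho+\eps]$ contains no even integer. Then, with $Y_j\in\mathcal Y_j$,
\[
H(x)=\frac{a_dA}{|x|^{d-2}}+\sum_{1\le j\le\rho/2}\frac{Y_j(x/|x|)}{|x|^{d-2+2j}}
+\frac B{|x|^{d-2+\rho}}+O\Bigl(\frac1{|x|^{d-2+\rho+\eps}}\Bigr),
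\]
where
\begin{equation}\label{e:Bgen}
B=\frac{(2dA)^2\kappa}{\rho(\rho+2)(d-2+\rho)(d+\rho)} .
\end{equation}
\end{theorem}

The proof is in Section \ref{sec-gau}, where we also show that both the power and the logarithm in (i) are sharp. No sign condition is imposed on $J$. The restriction $\rho>(d-8)/2$ of \cite{LS24} is absent; it was conjectured there to be unnecessary.

Theorem \ref{thm-all} follows at once from Proposition \ref{prop-lace} and Theorem \ref{thm-gau}(i).

\subsubsection{Reduction of Theorem \ref{thm-saw} to an asymptotic formula for $\Pi$}

Upper bounds on $\Pi$ cannot give Theorem \ref{thm-saw}. We need its exact decay, which is established in Sections \ref{sec-diag} and \ref{sec-Pi}.

\begin{prop}\label{prop-Pi}
For SAW in $d\ge5$ we have $V>0$ and, with $\eps=1/(160d)$,
\[
\Pi(x)=G(x)^3\bigl[V^2+O(|x|^{-\eps})\bigr]\qquad(|x|\to\infty).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-saw}, assuming Proposition \ref{prop-Pi}]
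By Theorem \ref{thm-all},
\begin{equation}\label{e:Gasy}
G(x)=a_dA|x|^{2-d}\bigl[1+O(|x|^{-1})\bigr].
\end{equation}
Since $J(x)=\Pi(x)$ for $|x|>1$, condition \eqref{e:tail} holds with $\rho=2(d-4)$ and $\kappa=(a_dA)^3V^2$. Theorem \ref{thm-gau}(ii) gives \eqref{e:saw}, and \eqref{e:Bgen} becomes \eqref{e:B}.
\end{proof}

\subsubsection{Lattice trees and animals below $27$ dimensions}\label{ss-ltla}

Write $G^{(\gamma)}(x)=|x|^\gamma G(x)$. The following condition records what the analysis of \cite{Hara08} takes from convergence of the expansion.

\begin{condition}
The relations \eqref{e:lace} hold, $\sum_x|x|^2|\Pi(x)|<\infty$, and:

(C1) If $\gamma\ge0$ and both $G^{(2)}*G^{(\gamma)}*G$ and $G^{(\gamma)}*G*G*G$ are bounded, then $\sum_x|x|^{2+\gamma}|\Pi(x)|<\infty$.

(C2) For some $\vartheta\in(0,1)$,
\[
|\Pi(x)|\le c\sum_{N\ge1}\vartheta^N\sup_{|y|\ge|x|/(cN)}(G*G)(y)^2 .
\]
\end{condition}

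When the square diagram is small enough, (C1) is \cite[Lemma 1.8(iii)]{Hara08}, and (C2) is the bound obtained in \cite[Section 3.7]{Hara08} by extracting two long segments (note that $G\le G*G$). The threshold $27$ arises there because $G*G$ is estimated from a pointwise bound on $G$. We estimate it directly.

\begin{proof}[Proof of Theorem \ref{thm-ltla}]
For $d>8$, the recursion of \cite[Section 1.2.4]{Hara08} derives from \eqref{e:lace}, the finite second moment and (C1) that $\sum_x|x|^\phi|\Pi(x)|<\infty$ for every $\phi<d-6$. In particular this holds for the integer $M=d-7$. By \cite[Lemma 4.1]{Hara08}, it follows that $|\partial_j^m\hat G(k)|\le c|k|^{-2-m}$ for $0\le m\le M$, where $\hat G=\hat g/(1-\hat J)$ and $\partial_j=\partial/\partial k_j$. The product rule gives
\[
|\partial_j^M(\hat G^2)(k)|\le c|k|^{-4-M}=c|k|^{3-d},
\]
which is integrable. Integrate by parts $M$ times in $k_j$, with the other coordinates fixed and not all zero. This yields $(G*G)(x)\le c\nn x^{-(d-7)}$. By (C2) and $d\ge16$,
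\[
|\Pi(x)|\le c\nn x^{-(2d-14)}\le c\nn x^{-(d+2)} .
\]
Together with \eqref{e:lace} and the finite second moment, this verifies the hypotheses of \cite[Corollary 1.6]{Hara08}, which gives $G(x)\le c\nn x^{2-d}$. Hence $(G*G)(x)\le c\nn x^{4-d}$, and (C2) now gives $|\Pi(x)|\le c\nn x^{-(2d-8)}$. Theorem \ref{thm-gau}(i) applies with $\rho=d-10$.
\end{proof}

\section{Proof of the Gaussian lemma, Theorem \ref{thm-gau}}\label{sec-gau}

\subsection{Overview of the proof}

Put $F=\delta-J$. We replace $\hat F$ and $\hat g$ by explicit functions which are smooth away from $k=0$, and estimate the effect of this replacement in $x$-space.

Let $S^\mu$ be the class of periodic functions $\sigma$, smooth off $2\pi\Zd$, such that $|\partial^\nu\sigma(k)|\le c_\nu|k|^{\mu-|\nu|}$ on $[-\pi,\pi]^d$ for every multi-index $\nu$. Then $S^\mu S^{\mu'}\subset S^{\mu+\mu'}$. If $\sigma\in S^2$ and $\sigma\ge c|k|^2$, then $1/\sigma\in S^{-2}$. For $s>0$, let $\mathcal M_s$ be the class of even functions $E$ on $\Zd$ with
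\[
|E(x)|\le c\nn x^{-(d+s)},\qquad \sum_xx^\nu E(x)=0\quad(|\nu|<s).
\]
A \emph{cutoff} is a smooth radial function $\chi:\Rd\to[0,1]$ which equals $1$ near $0$ and is supported in $|k|<\pi$.

\begin{lemma}\label{lem-symbol}
\textup{(i)} If $\sigma\in S^\mu$ with $\mu>-d$, then $\sigma^\vee$ has a smooth extension to $\Rd$ which satisfies $|\partial^\nu\sigma^\vee(x)|\le c_\nu\nn x^{-(d+\mu+|\nu|)}$.

\textup{(ii)} Let $\phi(k)$ be $h(k)$ or $h(k)\log|k|$, where $h$ is smooth off $0$ and homogeneous of degree larger than $-d$. For a cutoff $\chi$, the difference $(\chi\phi)^\vee(x)-\Fi\phi(x)$ decays faster than any power of $|x|$.
\end{lemma}

\begin{lemma}\label{lem-compare}
Assume $d\ge5$ and \eqref{e:hyp}, and let $s>0$. Suppose $\hat F_0\in S^2$, $\hat F_0\ge c|k|^2$, $\hat g_0\in S^0$, and
\[
E:=F_0-F\in\mathcal M_{s+2},\qquad e:=g-g_0\in\mathcal M_s .
\]
Then
\[
|H(x)-(\hat g_0/\hat F_0)^\vee(x)|\le cL_s(x)\nn x^{-(d-2+s)} .
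\]
The factor $L_s$ can be omitted if $|x|^{s+2}E(x)$ and $|x|^se(x)$ are absolutely summable.
\end{lemma}

Both lemmas are proved in Section \ref{ss-lemmas}. We also need two classical facts, valid for $x\ne0$; see \cite[Chapter IV, Theorem 4.1]{SW71} and \cite{GS64}.

(F1) If $Z$ is a homogeneous harmonic polynomial of degree $l$, then $\Fi[Z(k)|k|^{-l-2}]$ is a multiple of $Z(x)|x|^{2-d-l}$.

(F2) For $t>-d$, let $\phi_t(k)=|k|^t\log|k|$ if $t\in\{0,2,4,\dots\}$, and $\phi_t(k)=|k|^t$ otherwise. Then $\Fi\phi_t$ is a nonzero multiple of $|x|^{-d-t}$. In particular,
\[
\Fi|k|^{-2}=\frac{a_d}{2d}|x|^{2-d},\qquad \Fi|k|^{-4}=\frac{a_d}{4d(d-4)}|x|^{4-d}.
\]

\subsection{Proof of Theorem \ref{thm-gau}, assuming Lemmas \ref{lem-symbol} and \ref{lem-compare}}

\begin{proof}[Proof of \textup{(i)}]
Let $P$ be the Taylor polynomial of $\hat F$ at $0$ containing all degrees below $2+\rho$, and let $Q$ be that of $\hat g$ containing all degrees below $\rho$. Only even degrees occur. The lowest term of $P$ is $P_2=K_1|k|^2/(2d)$, and $K_1>0$ by \eqref{e:hyp}. Choose a cutoff $\chi$ on whose support $P\ge c|k|^2$, and put
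\[
\hat F_0=\chi P+1-\chi,\qquad \hat g_0=\chi Q .
\]
These functions are smooth on the torus, so $F_0$ and $g_0$ decay faster than any power. They have the same moments as $F$ and $g$, of order below $2+\rho$ and below $\rho$ respectively. Lemma \ref{lem-compare} applies with $s=\rho$, and it remains to expand $(\hat g_0/\hat F_0)^\vee$.

For $n\ge1$ and small $k$,
\[
\frac QP=\sum_{i=0}^{n-1}\frac{Q\,(P_2-P)^i}{P_2^{\,i+1}}+\frac{Q\,(P_2-P)^n}{P_2^{\,n}P}.
\]
The $i$th summand is a sum of homogeneous functions of even degrees at least $2i-2$. Collecting terms of equal degree, we find $\Zd$-symmetric homogeneous polynomials $Q_j$ of degree $4j$ such that
\begin{equation}\label{e:homog}
\frac{\hat g_0}{\hat F_0}-\chi\sum_{j=0}^{n-1}\frac{Q_j(k)}{|k|^{2j+2}}\in S^{2n-2},\qquad Q_0=2dA .
\end{equation}
Take $n=\lceil\rho/2\rceil$. By Lemma \ref{lem-symbol}(i), the inverse transform of \eqref{e:homog} is $O(|x|^{-(d-2+\rho)})$. By Lemma \ref{lem-symbol}(ii), we are left with $\Fi[Q_j|k|^{-2j-2}]$.

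For $j=0$ this equals $a_dA|x|^{2-d}$. For $j\ge1$, write $Q_j=\sum_l|k|^{4j-l}Z_l$, where $Z_l$ is a $\Zd$-symmetric homogeneous harmonic polynomial of even degree $l\le4j$. Then
\[
Q_j(k)|k|^{-2j-2}=\sum_l|k|^{2j}\,Z_l(k)|k|^{-l-2}.
\]
The terms with $l\le2j-2$ are polynomials, and their transforms vanish for $x\ne0$. By (F1), each other term transforms into a multiple of $\Delta^j[Z_l(x)|x|^{2-d-l}]$, which is a multiple of $Z_l(x/|x|)|x|^{-(d-2+2j)}$. This proves \eqref{e:expansion} with $Y_j\in\mathcal Y_j$.

If $\rho>2$, the quartic part of $P$ is $-\frac1{24}K_4\sum_ik_i^4$ plus a multiple of $|k|^4$. So, up to an additive constant,
\[
\frac{Q_1(k)}{|k|^4}=\hat g(0)\Bigl(\frac{2d}{K_1}\Bigr)^2\frac{K_4}{24}\,\frac{\sum_ik_i^4}{|k|^4}.
\]
Now \eqref{e:Y1} follows from (F2) and the identity
\[
\sum_i\partial_i^4|x|^{4-d}=d(d-2)(d-4)\Bigl[(d+2)\frac{\sum_ix_i^4}{|x|^4}-3\Bigr]|x|^{-d}.\qedhere
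\]
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
This time we build the tail of $J$ into $F_0$. Let $\phi$ be the multiple of $\phi_{2+\rho}$ for which $\Fi\phi=|x|^{-(d+2+\rho)}$ off the origin. By \eqref{e:tail} and Lemma \ref{lem-symbol}(ii),
\[
F':=F+\kappa(\chi\phi)^\vee=O(\nn x^{-(d+2+\rho+\eps)}).
\]
Let $P$ be the Taylor polynomial of $\hat F'$ containing all degrees below $2+\rho+\eps$. It does not depend on $\chi$, and its lowest term is again $P_2$. Choose $\chi$ so that $P$ and $P-\kappa\phi$ are at least $c|k|^2$ on its support, and put
\[
\hat F_0=\chi(P-\kappa\phi)+1-\chi,\qquad \hat g_0=1 .
\]
Then $\hat F_0\in S^2$ and $\hat F_0-\hat F=\chi P+1-\chi-\hat F'$. Hence Lemma \ref{lem-compare} applies with $s=\rho+\eps$, and $L_s=1$.

Near $k=0$,
\[
\frac1{\hat F_0}=\frac1P+\frac{\kappa\phi}{P_2^2}
+\kappa\phi\Bigl[\frac1{P(P-\kappa\phi)}-\frac1{P_2^2}\Bigr].
\]
After multiplication by a cutoff, the last term belongs to $S^\mu$ for every $\mu<\rho-2+\min\{\rho,2\}$, and in particular to $S^{\rho-2+\eps}$. It therefore contributes only to the error. We expand $1/P$ as in \eqref{e:homog}, with $n=\lfloor\rho/2\rfloor+1$, so that $2n>\rho+\eps$. This gives the leading term and the $Y_j$.

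The middle term is $(2dA)^2\kappa\,\phi|k|^{-4}$, and $\phi|k|^{-4}$ is a multiple of $\phi_{\rho-2}$. By (F2), $\Fi[\phi|k|^{-4}]=B'|x|^{-(d-2+\rho)}$ for some $B'$. Applying $\Delta^2$ must return $|x|^{-(d+2+\rho)}$. Since $\Delta|x|^{-t}=t(t+2-d)|x|^{-t-2}$, we get $1/B'=\rho(\rho+2)(d-2+\rho)(d+\rho)$. This proves \eqref{e:Bgen}.
\end{proof}

\subsection{Proof of Lemmas \ref{lem-symbol} and \ref{lem-compare}}\label{ss-lemmas}

\begin{proof}[Proof of Lemma \ref{lem-symbol}]
(i) Take $\chi_0\in C_c^\infty((-2\pi,2\pi)^d)$ whose translates by $2\pi\Zd$ sum to $1$. Then $\Fi[\chi_0\sigma]$ is smooth and agrees with $\sigma^\vee$ on $\Zd$. Split $k^\nu\chi_0\sigma$ by a smooth dyadic partition of unity into pieces on which $|k|$ is of order $2^{-n}$, $n\ge0$. By integration by parts, the transform of the $n$th piece is at most
\[
c_{\nu,M}\,2^{-n(d+\mu+|\nu|)}(1+2^{-n}|x|)^{-M}
\]
for every $M$. Take $M>d+\mu+|\nu|$ and sum over $n$.

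(ii) For all large $n$, the function $\Delta^n[(1-\chi)\phi]$ is integrable on $\Rd$. So $|x|^{2n}\Fi[(1-\chi)\phi]$ is bounded.
\end{proof}

The proof of Lemma \ref{lem-compare} is based on the following convolution estimate.

\begin{lemma}\label{lem-conv}
Let $\sigma\in S^\mu$ with $-d<\mu<0$, and let $E\in\mathcal M_s$. Then
\[
|(\sigma^\vee*E)(x)|\le cL_s(x)\nn x^{-(d+\mu+s)} .
\]
The factor $L_s$ can be omitted if $\sum_y|y|^s|E(y)|<\infty$.
\end{lemma}

\begin{proof}
We may assume $R=|x|\ge2$. By Lemma \ref{lem-symbol}(i), the terms $\sigma^\vee(x-y)E(y)$ with $|y|>R/2$ contribute at most
\[
cR^{-(d+s)}\sum_{|z|\le3R}\nn z^{-(d+\mu)}+c\sum_{|y|>2R}|y|^{-(2d+\mu+s)}\le cR^{-(d+\mu+s)} .
\]
For $|y|\le R/2$, expand $\sigma^\vee(x-y)$ in $y$ to order $n=\lfloor s\rfloor$. The Taylor remainder contributes at most
\[
cR^{-(d+\mu+n+1)}\sum_{|y|\le R/2}\nn y^{n+1-d-s}\le cR^{-(d+\mu+s)} .
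\]
The Taylor term of index $\nu$ contributes at most $cR^{-(d+\mu+|\nu|)}|m_\nu|$, where $m_\nu=\sum_{|y|\le R/2}y^\nu E(y)$. If $|\nu|<s$, then $m_\nu=-\sum_{|y|>R/2}y^\nu E(y)=O(R^{|\nu|-s})$. If $|\nu|=s$ is odd, then $m_\nu=0$ because $E$ is even. If $|\nu|=s$ is even, then $m_\nu=O(\log R)$, and $m_\nu=O(1)$ under the additional assumption.
\end{proof}

We shall also use Wiener's lemma with polynomial weights: \emph{if $b>d$, $|f(x)|\le c\nn x^{-b}$, and $\hat f$ has no zero, then $|(1/\hat f)^\vee(x)|\le c'\nn x^{-b}$.} This is Jaffard's theorem \cite{Jaff90} applied to the matrix $f(x-y)$.

\begin{proof}[Proof of Lemma \ref{lem-compare}]
Fix $b$ with $\max\{d,d-2+s\}<b<d+s$, and let $W=(1/\hat F_0)^\vee*E$. Lemma \ref{lem-conv} gives $|W(x)|\le c\nn x^{-b}$. Thus $\hat W$ is continuous, and it equals $\hat E/\hat F_0$ for $k\ne0$. Since $\hat E(k)=o(|k|^2)$, we have $\hat W(0)=0$. For $k\ne0$ we have $1-\hat W=\hat F/\hat F_0>0$. By Wiener's lemma, $w=(\hat F_0/\hat F)^\vee$ satisfies $|w(x)|\le c\nn x^{-b}$.

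The identity
\[
\frac{\hat g}{\hat F}-\frac{\hat g_0}{\hat F_0}
=\frac{\hat F_0}{\hat F}\Bigl[\frac{\hat e}{\hat F_0}+\frac{\hat g_0\hat E}{\hat F_0^2}\Bigr]
\]
shows that $H-(\hat g_0/\hat F_0)^\vee=w*f$, where
\[
f=(1/\hat F_0)^\vee*e+(\hat g_0/\hat F_0^2)^\vee*E .
\]
Lemma \ref{lem-conv}, with $\mu=-2$ and with $\mu=-4>-d$, gives the required bound for $f$, including the statement about $L_s$.

Convolution with $w$ preserves this bound. The terms $w(x-z)f(z)$ with $|z|\ge|x|/2$ are controlled by $\|w\|_1<\infty$. For $|x|\ge2$ the other terms sum to at most $c|x|^{-b+\max\{2-s,0\}}\log^2|x|$, which is $o(|x|^{-(d-2+s)})$ by the choice of $b$.
\end{proof}

\subsection{The remainder cannot be improved: Examples}

Let $g=\delta$. If $J$ is the probability distribution proportional to $\nn x^{-(d+2+\rho)}$, then Theorem \ref{thm-gau}(ii) applies with $B\neq0$. So the power in (i) is sharp.

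Now let $\rho$ be even. Put $Z(k)=\sum_ik_i^{\rho+2}$, and define $J$ by
\[
1-\hat J=\chi\,(|k|^2+Z(k)\log|k|)+1-\chi,
\]
where the cutoff has small support. By (F2) and Lemma \ref{lem-symbol}(ii), $J$ satisfies \eqref{e:hyp}. Modulo $S^{\rho-1}$, the reciprocal of $1-\hat J$ is $\chi\,(|k|^{-2}-Z(k)|k|^{-4}\log|k|)$. Differentiating $\Fi|k|^t$ at $t=-4$ gives $\Fi[|k|^{-4}\log|k|]=|x|^{4-d}(c_1\log|x|+c_2)$ with $c_1\ne0$. Hence
\[
H(x)=a_dA|x|^{2-d}\pm c_1(\log|x|)\,Z(\partial)|x|^{4-d}+O(|x|^{-(d-2+\rho)}).
\]
The function $Z(\partial)|x|^{4-d}$ is homogeneous of degree $-(d-2+\rho)$. It does not vanish identically off $0$, because $|k|^4$ does not divide $Z$. So the logarithm is really present. In particular, for SAW in $d=5$ the bound $|\Pi(x)|\le c\nn x^{-9}$ and \eqref{e:lace} do not by themselves imply an error $O(|x|^{-5})$.

\section{Diagrammatic estimates}\label{sec-diag}

From now on we consider SAW in $d\ge5$. We show that $\Pi(x)$ is dominated by walks which travel exactly three times between a neighborhood of $0$ and a neighborhood of $x$. For such walks, the alternating sum in the lace expansion factorizes exactly.

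\subsection{Brief notes on the expansion}

The \emph{weight} of a walk is $p^{|\omega|}$. Weights multiply over tuples of walks and add over sets. We write $\omega[s,t]$ for a subwalk, $\bar\omega$ for the reversal, and $\omega\omega'$ for a concatenation. Walks are translated whenever a concatenation or the argument of a function requires it. A sum over walks with unspecified endpoints runs over walks from $0$.

A \emph{contact} of $\omega$ is a pair $st$ with $s<t$ and $\omega(s)=\omega(t)$. It \emph{covers} the integers strictly between $s$ and $t$. With $\Gamma$ running over sets of contacts, define
\[
\sK(\omega)=\sum_\Gamma(-1)^{|\Gamma|},\qquad
\sJ(\omega)=\sum_{\Gamma\text{ covering }1,\dots,|\omega|-1}(-1)^{|\Gamma|},
\]
the latter for $|\omega|\ge1$ only. Then $\sK$ is the indicator of self-avoidance, and both functions are invariant under reversal. A set $\Gamma$ which leaves $j$ uncovered splits into a set of contacts of $\omega[0,j]$ and a set of contacts of $\omega[j,|\omega|]$. We use this repeatedly. By the definition of the lace expansion \cite{BS85,Slad06},
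\begin{equation}\label{e:Jwalk}
J(x)=\sum_{\omega\in\mathcal W(0,x)}p^{|\omega|}\sJ(\omega).
\end{equation}
Let $\bar J(x)$ be the same sum with $|\sJ(\omega)|$ in place of $\sJ(\omega)$.

Let $|\omega|=n\ge2$. By a \emph{lace of $\omega$} we mean a sequence of contacts $s_1t_1,\dots,s_Nt_N$ with $s_1=0$, $t_N=n$ and, if $N\ge2$,
\[
s_1<s_2<t_1\le s_3<t_2\le\dots\le s_N<t_{N-1}<t_N,
\]
such that $s_it_i$ is the only contact within $[s_i,t_i]$ for each $i$. Then $|\sJ(\omega)|$ is at most the number of laces of $\omega$. This follows from the Brydges--Spencer resummation \cite[Chapter 3]{Slad06}, since an edge nested inside an edge of a lace is compatible with that lace.

For $N\ge2$, put
\[
y_i=\omega(s_{i+1})-\omega(s_i)\quad(1\le i<N),\qquad y_0=y_N=0,\qquad w_i=y_i+y_{i+1}\quad(0\le i<N),
\]
and set $t_0=0$, $s_{N+1}=n$. The lace cuts $\omega$ into $2N-1$ self-avoiding pieces. The piece $\omega[s_{i+1},t_i]$ has displacement $-y_i\ne0$, and the piece $\omega[t_i,s_{i+2}]$ has displacement $w_i$. With $G_+=G-\delta$, the contribution of laces with $N$ contacts to $\bar J(x)$ is therefore at most
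\begin{equation}\label{e:diagram}
\sum_{y_1+\dots+y_{N-1}=x}\ \prod_{i=1}^{N-1}G_+(y_i)\prod_{i=0}^{N-1}G(w_i).
\end{equation}

By \eqref{e:HS}, $\lambda:=\|G\|_2\|G_+\|_2<1$. We call the first $2j$ pieces, or the last $2j$ pieces, a \emph{chain of $j$ links}. Summing over $y_j,y_{j-1},\dots,y_1$ in turn, and using the Schwarz inequality each time, we bound the weight of such a chain by
\begin{equation}\label{e:chain}
\sum_{y_1,\dots,y_j}\ \prod_{i=1}^jG(w_{i-1})G_+(y_i)\le\lambda^j .
\end{equation}

For real $m>0$, let $G_m(y)$ be the weight of the walks in $\mathcal S(0,y)$ with more than $m$ steps. Cutting a walk at each of its sites gives
\begin{equation}\label{e:length}
\sum_{\omega\in\mathcal S(0,y)}(|\omega|+1)p^{|\omega|}\le(G*G)(y)\le c\nn y^{4-d}.
\end{equation}
Hence $G_m(y)\le c\nn y^{2-d}\min\{1,\nn y^2/m\}$. Since $d\ge5$, summation gives
\begin{equation}\label{e:Gm}
\|G_m\|_2\le cm^{-1/4},\qquad \sum_{|y|\le2r}G_m(y)\le cr^4/m\quad(r\ge1).
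\end{equation}
If a chain of $j$ links has more than $m$ steps, then one of its pieces has more than $m/(2j)$ steps. Using \eqref{e:Gm} for that piece in \eqref{e:chain}, we see that such chains have weight at most
\begin{equation}\label{e:longchain}
cj^2\lambda^jm^{-1/4}.
\end{equation}

\subsection{Estimates on crossings}

Let $R=|x|$ and $1\le r\le R/20$. Let $\Lambda_0$ and $\Lambda_x$ be the closed balls of radius $r$ about $0$ and $x$. A \emph{crossing} is a self-avoiding walk from a site of $\Lambda_0$ to a site of $\Lambda_x$. It is \emph{direct} if it never visits $\Lambda_0$ after having visited $\Lambda_x$. Two crossings are \emph{$m$-separated} if each common site lies within the first $m$ steps of both or within the last $m$ steps of both. Crossings with prescribed endpoints have weight at most $cR^{2-d}$.

\begin{lemma}\label{lem-cross}
For prescribed endpoints:

\textup{(i)} pairs of crossings which are not $m$-separated have weight at most $cm^{-1/4}R^{4-2d}$;

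\textup{(ii)} crossings which are not direct have weight at most $cr^{2d}R^{6-3d}$;

\textup{(iii)} crossings which visit $\Lambda_0$ after time $m$ have weight at most $cr^4m^{-1}R^{2-d}$.
\end{lemma}

\begin{proof}
(i) Let $y$ be a common site which violates the condition. By reversal we may assume $|y-x|\ge R/2$. Cut both walks at $y$. The two final parts have weight at most $cR^{4-2d}$, and one of the initial parts has more than $m$ steps. The sum over $y$ of the weights of the initial parts is at most $2\|G_m\|_2\|G\|_2$. Now use \eqref{e:Gm}.

(ii) Cut the walk at a visit to $\Lambda_x$ and at a later visit to $\Lambda_0$. There are at most $cr^{2d}$ choices for the two sites, and each of the three parts has weight at most $cR^{2-d}$.

(iii) Cut the walk at the visit and use the second bound in \eqref{e:Gm}.
\end{proof}

\subsection{Irregular walks are negligible}

Call $\omega\in\mathcal W(0,x)$ \emph{regular} if
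\begin{equation}\label{e:regular}
\omega=\alpha\,\gamma_1\bar\gamma_2\gamma_3\,\beta,
\end{equation}
where $|\alpha|,|\beta|\le r$, the $\gamma_i$ are crossings with the same two endpoints, no two of the $\gamma_i$ share any further site, and $\gamma_2$ is direct.

\begin{lemma}\label{lem-irregular}
We have
\begin{equation}\label{e:Jbar}
\bar J(x)\le c\nn x^{6-3d},\qquad \sum_\omega|\omega|\,p^{|\omega|}|\sJ(\omega)|<\infty .
\end{equation}
For $1\le r\le R/20$, the walks which are not regular contribute at most
\begin{equation}\label{e:irregular}
cR^{6-3d}\bigl(r^{-1/4}+r^{2d}R^{-1}\bigr)
\end{equation}
to $\bar J(x)$.
\end{lemma}

Bounds like \eqref{e:Jbar} appear in \cite{Hara08,HS92a}; we obtain them on the way to \eqref{e:irregular}.

\begin{proof}
\emph{Step 1. Summed bounds.} Laces with $N=1$ contribute only at $x=0$. Their weight is finite even with a factor $|\omega|$, by \eqref{e:length}.

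Let $N\ge2$, and sum \eqref{e:diagram} over $x$. If one factor $G(w_i)$ is bounded by a constant, two chains remain, with $N-1$ links in all. If one factor $G_+(y_i)$ is bounded by a constant, then $\sum_{y_i}G(w_{i-1})G(w_i)\le\|G\|_2^2$, and two chains remain, with $N-2$ links in all. In both cases the sum is at most $c\lambda^N$. By \eqref{e:length}, this remains true when the chosen piece is weighted by its length. Summing over the $2N-1$ pieces and over $N$ proves the second part of \eqref{e:Jbar}.

We may thus assume that $R$ is large. We may also assume $N\le R^{1/2}$, since larger $N$ contribute at most $c\lambda^{\sqrt R}$.

\emph{Step 2. Finding three long pieces.} Let $\ell=R/(5N)$. Divide $\{0,\dots,N\}$ into intervals, called blocks, by separating $i$ from $i+1$ exactly when $|w_i|>\ell$. Within a block, consecutive values of $|y_i|$ differ by at most $\ell$. Pairing consecutive terms, we find for a block $\mathcal I$ of size $q$ that
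\[
\Bigl|\sum_{j\in \mathcal I}y_j\Bigr|\le
\begin{cases}q\ell&(q\text{ even}),\\ \min_{j\in \mathcal I}|y_j|+2q\ell&(q\text{ odd}).\end{cases}
\]
If every odd block contained an index $j$ with $|y_j|\le\ell$, we would get $R\le3(N+1)\ell<R$. So there is a block $\mathcal I=\{i,\dots,i+q-1\}$ with $q$ odd and $|y_j|>\ell$ for all $j\in \mathcal I$. It contains neither $0$ nor $N$.

Fix $i$ and $q$. Each of the $q+2$ factors $G(w_{i-1})$, $G(w_{i+q-1})$ and $G_+(y_j)$, $j\in \mathcal I$, is at most $c\ell^{2-d}$. Because $q$ is odd,
\[
\sum_{j\in \mathcal I}y_j=w_i+w_{i+2}+\dots+w_{i+q-3}+y_{i+q-1}.
\]
The constraint $\sum_jy_j=x$ therefore determines all $y_j$, $j\in \mathcal I$, from $w_i,\dots,w_{i+q-2}$ and the $y_j$ with $j\notin \mathcal I$. Each of these $q-1$ variables $w_j$ gives a factor $\sum_{|w|\le\ell}G(w)\le c\ell^2$. Two chains remain, with $N-1-q$ links in all. So the contribution to \eqref{e:diagram} is at most
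\begin{equation}\label{e:block}
c\,\ell^{6-3d}\,(c\ell^{4-d})^{q-1}\lambda^{N-1-q}.
\end{equation}
Here $\ell^{6-3d}=(5N)^{3d-6}R^{6-3d}$ and $\ell^{4-d}\le5R^{-1/2}$. Summing over $N$, $i$ and $q\ge3$ gives at most $cR^{6-3d}R^{-1}$, while $q=1$ gives at most $cR^{6-3d}$. This proves the first part of \eqref{e:Jbar}. For \eqref{e:irregular}, only $q=1$ remains.

\emph{Step 3. Discarding bad configurations.} For $\mathcal I=\{i\}$ write $\omega=\alpha'\zeta_1\bar\zeta_2\zeta_3\beta'$, where
\[
\zeta_1=\omega[t_{i-1},s_{i+1}],\qquad \bar\zeta_2=\omega[s_{i+1},t_i],\qquad \zeta_3=\omega[t_i,s_{i+2}].
\]
Thus $\alpha'$ and $\beta'$ are the two chains of Step 2. Using \eqref{e:longchain} in place of \eqref{e:chain} in \eqref{e:block}, we see that configurations with $|\alpha'|>r/2$ or $|\beta'|>r/2$ contribute at most $cR^{6-3d}r^{-1/4}$.

In the remaining configurations, $s_i\le t_{i-1}\le r/2$ and $t_{i+1}\ge s_{i+2}\ge n-r/2$. Hence $\zeta_1,\zeta_2,\zeta_3$ are crossings, and the pieces of the two chains determine their endpoints. The chains have weight at most $\lambda^{N-2}$, which is summable over $i$ and $N$. By Lemma \ref{lem-cross}(i) and (ii), at a cost bounded by \eqref{e:irregular} we may also assume that $\zeta_1,\zeta_3$ are $(r/2)$-separated and that all three $\zeta_j$ are direct.

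\emph{Step 4. The remaining walks are regular.} Consider the contacts $ab$ within $[s_i,t_{i+1}]$. By the definition of a lace of $\omega$, each has $a\le s_{i+1}$ and $b\ge t_i$. Moreover $a\le r$ or $b\ge n-r$. This is clear if $a\le t_{i-1}$ or $b\ge s_{i+2}$, and otherwise it follows from the separation of $\zeta_1$ and $\zeta_3$. Call the contact \emph{early} if $a\le r$ and \emph{late} if $b\ge n-r$. Early contacts occur in $\Lambda_0$ and late ones in $\Lambda_x$. Both kinds exist, as $s_it_i$ and $s_{i+1}t_{i+1}$ show.

Let $st$ be the early contact with the largest $s$, and $s't'$ the late contact with the smallest $t'$. They are unique because $\omega[s_i,s_{i+1}]$ and $\omega[t_i,t_{i+1}]$ are self-avoiding. We have
\[
s\le r<s'\le s_{i+1}<t_i\le t<n-r\le t',
\]
and $st$, $s't'$ are the only contacts within $[s,t']$. Cutting $\omega$ at $s,s',t,t'$ thus gives \eqref{e:regular}, provided $\gamma_2$ is direct.

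The walk $\bar\gamma_2=\omega[s',t]$ consists of a final part of $\zeta_1$ which starts in $\Lambda_x$, then $\bar\zeta_2$, and then an initial part of $\zeta_3$ which ends in $\Lambda_0$. Since $\zeta_1$ and $\zeta_3$ are direct, the first part avoids $\Lambda_0$ and the last part avoids $\Lambda_x$. A visit to $\Lambda_0$ followed by a visit to $\Lambda_x$ would have to take place within $\bar\zeta_2$, which is impossible because $\zeta_2$ is direct. So $\gamma_2$ is direct.
\end{proof}

\subsection{Factorization for regular walks}

For a walk $\alpha$ and a self-avoiding walk $\gamma$, let $\psi(\alpha,\gamma)$ be the sum of $(-1)^{|\Gamma|}$ over the sets $\Gamma$ of contacts of $\alpha\gamma$ which cover $1,\dots,|\alpha|$. Classifying the other sets by their first uncovered positive time, we get
\begin{equation}\label{e:psi}
\psi(\alpha,\gamma)=\sK(\alpha\gamma)-\sum_{\alpha=\eta\alpha',\ |\eta|\ge1}\sJ(\eta)\,\sK(\alpha'\gamma).
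\end{equation}
This formula also defines $\psi$ for infinite $\gamma$. It shows that $\psi$ depends on $\gamma$ only through the sites of $\alpha$ which $\gamma$ visits. Let $\bar\psi(\alpha)=\sK(\alpha)+\sum_{\alpha=\eta\alpha'}|\sJ(\eta)|\sK(\alpha')$. By \eqref{e:HS} and \eqref{e:Jbar},
\begin{equation}\label{e:psibar}
|\psi(\alpha,\gamma)|\le\bar\psi(\alpha),\qquad
\sum_{|\alpha|\le r}p^{|\alpha|}\bar\psi(\alpha)\le(1+\|\bar J\|_1)\sum_{n\le r}b_n\le cr .
\end{equation}

\begin{lemma}\label{lem-factor}
A regular walk has only one decomposition \eqref{e:regular}, and
\[
\sJ(\omega)=\psi(\alpha,\gamma_1)\,\psi(\bar\beta,\bar\gamma_3).
\]
\end{lemma}

\begin{proof}
Let $s<s'<t<t'$ be the cutting times in \eqref{e:regular}, and let $n=|\omega|$. Note that $\alpha$ stays in $\Lambda_0$, that $\beta$ stays in $\Lambda_x$, and that $|\gamma_i|>r$. Hence $s$ is the last time in $[0,r]$ whose site is visited again later, and $t'$ is characterized symmetrically. Then $s'$ and $t$ are the only times in $(s,t')$ at which $\omega$ is at $\omega(t')$ and $\omega(s)$ respectively. This proves uniqueness.

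Apart from $st$ and $s't'$, each contact $ab$ is either a \emph{left} contact, with $a<s$ and site in $\Lambda_0$, or a \emph{right} contact, with $b>t'$ and site in $\Lambda_x$. Call a left contact \emph{long} if $b>s'$, and a right contact \emph{long} if $a<t$. In the sum defining $\sJ(\omega)$, fix $\Gamma'=\Gamma\setminus\{st,s't'\}$ and sum over the presence of $st$ and $s't'$. We claim that the result is zero if $\Gamma'$ contains a long contact.

\emph{Case 1.} $\Gamma'$ contains a left contact with $b\ge t$. This contact covers every time covered by $st$, so the terms with and without $st$ cancel. A right contact with $a\le s'$ is treated in the same way. We exclude both possibilities from now on.

\emph{Case 2.} $\Gamma'$ contains a long left contact $ab$ and a long right contact $a'b'$. Both $b$ and $a'$ lie in $(s',t)$, with $\omega(b)\in\Lambda_0$ and $\omega(a')\in\Lambda_x$. As $\gamma_2$ is direct, $a'<b$. The two contacts cover all of $[s,t']$, and again the terms with and without $st$ cancel.

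\emph{Case 3.} $\Gamma'$ contains a long left contact $ab$ and no long right contact. Then $t$ can be covered only by $s't'$, which must be present. Together, $ab$ and $s't'$ cover every time covered by $st$, and the terms cancel. The mirror case is the same.

This proves the claim. If $\Gamma'$ contains no long contact, then $st$ is needed to cover $s'$ and $s't'$ is needed to cover $t$. These two contacts contribute $(-1)^2$ and cover exactly $(s,t')$. The times $1,\dots,s$ must be covered by left contacts which are not long, and these are precisely the contacts of $\alpha\gamma_1$. Likewise $t',\dots,n-1$ must be covered by contacts of $\gamma_3\beta$. The two sums are independent, and they equal $\psi(\alpha,\gamma_1)$ and $\psi(\bar\beta,\bar\gamma_3)$.
\end{proof}

\section{Proof of Proposition \ref{prop-Pi}}\label{sec-Pi}

\subsection{Framework of the proof of Proposition \ref{prop-Pi}}

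We need three more lemmas. The first says that the two ends of a long critical walk are nearly independent.

\begin{lemma}\label{lem-mix}
There is a random infinite self-avoiding walk $X$ from $0$ with the following property. Let $X'$ be an independent copy, let $m$ be an integer with $1\le m\le|x|/20$, and let $f$ be a function of two $m$-step walks with $|f|\le1$. Then
\begin{equation}\label{e:mix}
\Bigl|\frac1{G(x)}\sum_{\gamma\in\mathcal S(0,x)}p^{|\gamma|}f(\gamma[0,m],\bar\gamma[0,m])
-\EE f(X[0,m],X'[0,m])\Bigr|\le\frac{cm^3}{|x|}.
\end{equation}
Moreover, $\PP(X[0,m]=\xi)\le p^m$ for all $m$ and $\xi$. Consequently
\begin{equation}\label{e:hit}
\PP(X\text{ visits }y)\le G(y),\qquad \PP(X\text{ visits $y$ after time }m)\le G_m(y).
\end{equation}
\end{lemma}

Let $\Theta$ be the event that $X_1,X_2,X_3$ are pairwise disjoint. For integers $r\ge1$, define
\[
v(\alpha)=\EE\bigl[I[\Theta]\,\psi(\alpha,X_1)\bigr],\qquad
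V_r=\sum_{|\alpha|\le r}p^{|\alpha|}v(\alpha).
\]
The terms of $V_r$ have both signs. The next two lemmas identify the limit as a probability and show that it is not zero.

\begin{lemma}\label{lem-limit}
$V_r\to V$ as $r\to\infty$, with $V$ given by \eqref{e:V}.
\end{lemma}

\begin{lemma}\label{lem-positive}
$V>0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-Pi}, assuming Lemmas \ref{lem-mix}--\ref{lem-positive}]
Let $R=|x|$ be large, let $1\le r\le R/20$, and put $m=\lfloor R^{1/4}\rfloor$. By Lemma \ref{lem-factor}, the regular walks contribute to \eqref{e:Jwalk} the amount
\[
\sum_{|\alpha|,|\beta|\le r}p^{|\alpha|+|\beta|}M(\alpha,\beta).
\]
Here $\alpha$ runs from $0$ to some $u$, $\beta$ runs from some $u'$ to $x$, and
\begin{equation}\label{e:M}
M(\alpha,\beta)=\sum_{\gamma_1,\gamma_2,\gamma_3\in\mathcal S(u,u')}p^{|\gamma_1|+|\gamma_2|+|\gamma_3|}\,
I[\mathcal R]\,\psi(\alpha,\gamma_1)\psi(\bar\beta,\bar\gamma_3).
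\end{equation}
The event $\mathcal R$ says that $\gamma_2$ is direct and that any two of the $\gamma_i$ meet only at $u$ and $u'$.

For three walks from a common site, define the local function
\[
f_\alpha(\gamma_1,\gamma_2,\gamma_3)=I\bigl[\text{the }\gamma_i[0,m]\text{ are pairwise disjoint}\bigr]\,\psi(\alpha,\gamma_1[0,m]).
\]
Suppose that the $\gamma_i$ are pairwise $m$-separated, that $\gamma_2$ is direct, that $\gamma_1$ avoids $\Lambda_0$ after time $m$, and that $\bar\gamma_3$ avoids $\Lambda_x$ after time $m$. Then
\[
I[\mathcal R]\,\psi(\alpha,\gamma_1)\psi(\bar\beta,\bar\gamma_3)
=f_\alpha(\gamma_1,\gamma_2,\gamma_3)\,f_{\bar\beta}(\bar\gamma_1,\bar\gamma_2,\bar\gamma_3).
\]
By Lemma \ref{lem-cross}, the other triples have weight at most
\[
cR^{6-3d}\bigl(m^{-1/4}+r^{2d}R^{4-2d}+r^4/m\bigr).
\]
On them, both sides are bounded by $\bar\psi(\alpha)\bar\psi(\bar\beta)$.

After this replacement in \eqref{e:M}, the three walks are summed independently. Applying \eqref{e:mix} to each in turn gives
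\[
G(u'-u)^3\Bigl[\EE f_\alpha(X_1,X_2,X_3)\ \EE f_{\bar\beta}(X_1,X_2,X_3)
+\bar\psi(\alpha)\bar\psi(\bar\beta)\,O(m^3/R)\Bigr].
\]
By \eqref{e:Gasy}, $G(u'-u)=G(x)[1+O(r/R)]$. By \eqref{e:hit} and \eqref{e:Gm},
\begin{align*}
|\EE f_\alpha(X_1,X_2,X_3)-v(\alpha)|
&\le c\bar\psi(\alpha)\Bigl[\|G\|_2\|G_m\|_2+\sum_{|y|\le r}G_m(y)\Bigr]\\
&\le c\bar\psi(\alpha)\bigl(m^{-1/4}+r^4/m\bigr).
\end{align*}
With our choice of $m$, these estimates combine to
\[
M(\alpha,\beta)=G(x)^3\bigl[v(\alpha)v(\bar\beta)+\bar\psi(\alpha)\bar\psi(\bar\beta)\,O(r^{2d}R^{-1/16})\bigr].
\]
Sum over $\alpha$ and $\beta$ using \eqref{e:psibar}, and add the irregular walks using Lemma \ref{lem-irregular}. We obtain
\begin{equation}\label{e:main}
\frac{\Pi(x)}{G(x)^3}=V_r^2+O\bigl(r^{-1/4}+r^{2d+2}R^{-1/16}\bigr).
\end{equation}

Compare \eqref{e:main} for two fixed values $r\le r'$, and let $R\to\infty$. This gives $|V_r^2-V_{r'}^2|\le cr^{-1/4}$. By Lemma \ref{lem-limit}, $|V_r^2-V^2|\le cr^{-1/4}$. Finally take $r=\lfloor R^{1/(40d)}\rfloor$ in \eqref{e:main}. For $d\ge5$ both error terms are $O(R^{-1/(160d)})$. Together with Lemma \ref{lem-positive}, this proves the proposition.
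\end{proof}

\subsection{Proof of Lemma \ref{lem-mix}}

\emph{Step 1. The candidate law.} For a walk $\eta$ with $|\eta|\ge m$, put
\[
\varphi_m(\eta)=\sum_{j=0}^{m-1}\sK(\eta[0,j])\,\sJ(\eta[j,|\eta|]).
\]
This is the sum of $(-1)^{|\Gamma|}$ over the sets of contacts of $\eta$ which cover $m,\dots,|\eta|-1$, classified by the last uncovered time $j<m$. Define a signed measure on $m$-step walks by
\begin{equation}\label{e:mu}
\mu_m(\xi)=\sum_{\eta:\ \eta[0,m]=\xi}p^{|\eta|}\varphi_m(\eta).
\end{equation}
The sum converges absolutely by \eqref{e:Jbar}. Let
\[
\pi_n=p^n\sum_{|\omega|=n}\sJ(\omega),\qquad T_j=\sum_{n>j}\pi_n=1-\sum_{n=1}^j\pi_n,
\]
where we used $\hat J(0)=1$. By \eqref{e:Jbar}, $\sum_j|T_j|<\infty$. Splitting at the first uncovered positive time gives $b_n=\sum_{i=1}^n\pi_ib_{n-i}$ for $n\ge1$. So the total mass of $\mu_m$ is
\[
\sum_{j=0}^{m-1}b_jT_{m-1-j}=\sum_{j=0}^{m-1}b_j-\sum_{n=1}^{m-1}b_n=1 .
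\]

\emph{Step 2. Decomposition of the walk.} Let $\gamma\in\mathcal W(0,x)$, so that $n=|\gamma|>2m$. Classify sets of contacts by their first and last uncovered times $a\le b$ in $[m,n-m]$, if there are any. This gives
\begin{align*}
\sK(\gamma)={}&\sum_{m\le a\le b\le n-m}\varphi_m(\gamma[0,a])\,\sK(\gamma[a,b])\,\varphi_m(\bar\gamma[0,n-b])\\
&+\sum_{j,j'=0}^{m-1}\sK(\gamma[0,j])\,\sJ(\gamma[j,n-j'])\,\sK(\gamma[n-j',n]).
\end{align*}
Multiply by $p^nf(\gamma[0,m],\bar\gamma[0,m])$ and sum over $\gamma$. Let $h(y)$ be the weight of the walks in $\mathcal S(0,y)$ with fewer than $m$ steps. It is supported in $|y|<m$, and $\|h\|_1\le cm$. With $R=|x|$, the second line contributes at most $(h*\bar J*h)(x)\le cm^2R^{6-3d}$.

The first line contributes $(\Phi*G)(x)$, where $\Phi(y)$ is the sum of
\[
p^{|\eta|+|\eta'|}\varphi_m(\eta)\varphi_m(\eta')f(\eta[0,m],\eta'[0,m])
\]
over the pairs $\eta,\eta'$ whose displacements differ by $y$. We have $\sum_y\Phi(y)=(\mu_m\otimes\mu_m)(f)$ and $|\Phi|\le h*h*\bar J*\bar J$. The latter bound also justifies the rearrangements. Since $3d-6>d+1$, it follows from \eqref{e:Jbar} that
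\[
\sum_y\nn y\,|\Phi(y)|\le cm^3,\qquad |\Phi(y)|\le cm^2|y|^{6-3d}\quad(|y|>R/2).
\]
For $|y|\le R/2$, \eqref{e:Gasy} gives $G(x-y)=G(x)[1+O(\nn y/R)]$. Also
\[
\sum_{|y|>R/2}|\Phi(y)|\,[G(x-y)+G(x)]\le cm^2R^{8-3d}.
\]
Hence $(\Phi*G)(x)=G(x)[(\mu_m\otimes\mu_m)(f)+O(m^3/R)]$. This proves \eqref{e:mix} with $(\mu_m\otimes\mu_m)(f)$ in place of the expectation.

\emph{Step 3. Conclusion.} Take $f$ depending only on its first argument, and let $|x|\to\infty$. Since $\mu_m$ has mass $1$, it is the limit of the law of $\gamma[0,m]$. So the $\mu_m$ are consistent, $\Zd$-symmetric probability measures on self-avoiding walks, and Kolmogorov's theorem defines $X$. The walks in $\mathcal S(0,x)$ which begin with $\xi$ have weight at most $p^mG(x-\xi(m))$. Dividing by $G(x)$ and passing to the limit gives $\mu_m(\xi)\le p^m$. Summing over self-avoiding walks $\xi$ which end at $y$ gives \eqref{e:hit}. \qed

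\subsection{Proof of Lemma \ref{lem-limit}}

Let $\gamma$ be an infinite self-avoiding walk from $0$. Let $k_j(\gamma)$ be the weight of the $j$-step self-avoiding walks from $0$ which are disjoint from $\gamma$. By reversal, $k_j(\gamma)=\sum_{|\alpha|=j}p^j\sK(\alpha\gamma)$. So \eqref{e:psi} gives
\begin{equation}\label{e:Psi}
\Psi_r(\gamma):=\sum_{|\alpha|\le r}p^{|\alpha|}\psi(\alpha,\gamma)=\sum_{j=0}^rk_j(\gamma)\,T_{r-j}.
\end{equation}

Fix $l$. For $j\ge l$, define $k_j^l(\gamma)$ like $k_j(\gamma)$, but require disjointness only for the first $l$ steps. Let $e_l(\gamma)$ be the probability that $X_0[0,l]$ is disjoint from $\gamma$. For $r\ge l$, we compute $e_l(\gamma)$ from \eqref{e:mu} with $m=r+1$. In the terms of $\varphi_m$ with $j\ge l$, the event depends only on $\eta[0,j]$, and the sum over the rest of $\eta$ gives $T_{r-j}$. The terms with $j<l$ contribute at most $cl\sum_{|\omega|>r-l}p^{|\omega|}|\sJ(\omega)|$. Thus
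\[
e_l(\gamma)=\sum_{j=l}^rk_j^l(\gamma)\,T_{r-j}+o(1)\qquad(r\to\infty),
\]
uniformly in $\gamma$. The terms of \eqref{e:Psi} with $j<l$ are also $o(1)$, uniformly in $\gamma$.

A walk counted in $k_j^l$ but not in $k_j$ visits $\gamma$ after time $l$. Cutting it at such a visit and using $\sup_nb_n<\infty$, we get
\[
0\le k_j^l(\gamma)-k_j(\gamma)\le c\sum_{y\in\gamma}G_l(y).
\]
Since $\sum_j|T_j|<\infty$, it follows from \eqref{e:hit} and \eqref{e:Gm} that
\[
\limsup_{r\to\infty}\EE|\Psi_r(X_1)-e_l(X_1)|\le c\sum_yG(y)G_l(y)\le cl^{-1/4}.
\]
Now $V_r=\EE[I[\Theta]\Psi_r(X_1)]$, while $\EE[I[\Theta]e_l(X_1)]$ decreases to $V$ as $l\to\infty$. The lemma follows. \qed

\subsection{Proof of Lemma \ref{lem-positive}}

We show that $X_0,\dots,X_3$ are pairwise disjoint with positive probability. Let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors, and let $q_l$ be the probability that the first $l$ steps of $X$ all equal $\mathbf e_1$. By symmetry, the same value is obtained for every direction.

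\emph{Step 1. The cost of a straight start.} Let $|x|$ be large. Cut a walk in $\mathcal S(0,x)$ at its last visit, say $n\mathbf e_1$, to the segment $\{j\mathbf e_1:|j|\le l\}$. The segment contains at least $l$ sites on one side of $n\mathbf e_1$, and the second part of the walk avoids them. We can therefore prefix $l$ straight steps to the second part and keep it self-avoiding. By Lemma \ref{lem-mix} and \eqref{e:Gasy}, the second parts have weight at most $p^{-l}[q_l+o(1)]G(x)$ as $|x|\to\infty$. The first parts have weight at most $G(n\mathbf e_1)$. Summing over $n$ and dividing by $G(x)$, we obtain
\[
1\le p^{-l}q_l\sum_{n\in\mathbb Z}G(n\mathbf e_1).
\]
The sum is finite because $d-2>1$. Hence $q_l\ge c_0p^l$, with $c_0>0$ independent of $l$.

\emph{Step 2. Separating four walks.} For $i=0,\dots,3$, condition $X_i$ to make its first $l$ steps in the direction $\mathbf e_{i+1}$. This event has probability $q_l^4>0$, and the four walks remain independent. By Step 1 and the bound $\PP(X[0,m]=\xi)\le p^m$, the conditional probability that $X_i$ visits $y$ at a time at least $l$ is at most $G(y-l\mathbf e_{i+1})/c_0$. The four straight segments are pairwise disjoint. So the conditional probability that some two of the walks are not disjoint is at most
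\[
c\,(G*G)(l\mathbf e_1-l\mathbf e_2)+c\sum_{n=0}^lG(l\mathbf e_1-n\mathbf e_2)\le c\,l^{4-d}+c\,l^{3-d}.
\]
This is less than $1/2$ for a large $l$. For that $l$, we get $V\ge q_l^4/2>0$. \qed

\begin{thebibliography}{99}

\bibitem{Blan26}
\textsc{Blanc-Renaudie, A.} (2026). Markovian renormalisation for percolation in high-dimension: Semi-decidability of mean field behavior. arXiv:2609.20764.

\bibitem{BHK18}
\textsc{Bolthausen, E.}, \textsc{van der Hofstad, R.} and \textsc{Kozma, G.} (2018). Lace expansion for dummies. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{54} 141--153.

\bibitem{BS85}
\textsc{Brydges, D. C.} and \textsc{Spencer, T.} (1985). Self-avoiding walk in 5 or more dimensions. \textit{Comm. Math. Phys.} \textbf{97} 125--148.

\bibitem{DL25}
\textsc{Dickson, M.} and \textsc{Liu, Y.} (2025). Decay of connection probability in high-dimensional continuum percolation. arXiv:2507.19288.

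\bibitem{DMPS26}
\textsc{Duminil-Copin, H.}, \textsc{Markar, A.}, \textsc{Panis, R.} and \textsc{Slade, G.} (2026). A random walk approach to high-dimensional critical phenomena. arXiv:2605.21438.

\bibitem{FH17}
\textsc{Fitzner, R.} and \textsc{van der Hofstad, R.} (2017). Mean-field behavior for nearest-neighbor percolation in $d>10$. \textit{Electron. J. Probab.} \textbf{22}, no. 43. arXiv:1506.07977.

\bibitem{FH21}
\textsc{Fitzner, R.} and \textsc{van der Hofstad, R.} (2021). NoBLE for lattice trees and lattice animals. \textit{J. Stat. Phys.} \textbf{185}, no. 13. arXiv:1905.02785.

\bibitem{GS64}
\textsc{Gel'fand, I. M.} and \textsc{Shilov, G. E.} (1964). \textit{Generalized Functions} \textbf{1}. Academic Press, New York.

\bibitem{Hara08}
\textsc{Hara, T.} (2008). Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \textit{Ann. Probab.} \textbf{36} 530--593.

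\bibitem{HHS03}
\textsc{Hara, T.}, \textsc{van der Hofstad, R.} and \textsc{Slade, G.} (2003). Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models. \textit{Ann. Probab.} \textbf{31} 349--408.

\bibitem{HS92a}
\textsc{Hara, T.} and \textsc{Slade, G.} (1992). Self-avoiding walk in five or more dimensions. I. The critical behaviour. \textit{Comm. Math. Phys.} \textbf{147} 101--136.

\bibitem{HS92b}
\textsc{Hara, T.} and \textsc{Slade, G.} (1992). The lace expansion for self-avoiding walk in five or more dimensions. \textit{Rev. Math. Phys.} \textbf{4} 235--327.

\bibitem{HJSS04}
\textsc{Holmes, M.}, \textsc{J\'arai, A. A.}, \textsc{Sakai, A.} and \textsc{Slade, G.} (2004). High-dimensional graphical networks of self-avoiding walks. \textit{Canad. J. Math.} \textbf{56} 77--114.

\bibitem{Jaff90}
\textsc{Jaffard, S.} (1990). Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{7} 461--476.

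\bibitem{KL21}
\textsc{Keller, M.} and \textsc{Lemm, M.} (2021). Asymptotic expansion of the annealed Green's function and its derivatives. arXiv:2107.11583.

\bibitem{Lawl89}
\textsc{Lawler, G. F.} (1989). The infinite self-avoiding walk in high dimensions. \textit{Ann. Probab.} \textbf{17} 1367--1376.

\bibitem{LS24}
\textsc{Liu, Y.} and \textsc{Slade, G.} (2024). Gaussian deconvolution and the lace expansion. arXiv:2310.07635.

\bibitem{MS93}
\textsc{Madras, N.} and \textsc{Slade, G.} (1993). \textit{The Self-Avoiding Walk}. Birkh\"auser, Boston.

\bibitem{Slad06}
\textsc{Slade, G.} (2006). \textit{The Lace Expansion and Its Applications. Lecture Notes in Math.} \textbf{1879}. Springer, Berlin.

\bibitem{Slad22}
\textsc{Slade, G.} (2022). A simple convergence proof for the lace expansion. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{58} 26--33.

\bibitem{SW71}
\textsc{Stein, E. M.} and \textsc{Weiss, G.} (1971). \textit{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton Univ. Press.

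\bibitem{Uchi98}
\textsc{Uchiyama, K.} (1998). Green's functions for random walks on $\mathbb Z^N$. \textit{Proc. London Math. Soc.} \textbf{77} 215--240.

\end{thebibliography}
\end{document}
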